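\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\Dhat{{\hat\Delta}}
\newcommand\E{{\mathcal E}}
\newcommand\F{{\mathcal F}}
\newcommand\RR{{\mathcal R}}
\newcommand\g{{\mathfrak g}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Out{\operatorname{Out}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\C{{\mathbb C}}
\newcommand\T{{\mathbb T}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Invariant dual cocycles]
{An elementary computation of invariant second cohomology of duals of compact connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Neshveyev and Tuset that $H^2_G(\hat G;\T)\cong H^2(\widehat{Z(G)};\T)$ for every compact connected group $G$. The commutator of an invariant cocycle is shown to be central by finding a common eigenvector of commuting matrices, and a symmetric cocycle is trivialized by a character of a commutative Banach algebra. The same argument computes the autoequivalences of $\Rep G$ and shows that $\Rep G$ determines $G$, without McMullen's theorem on fusion rings.
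\end{abstract}

\maketitle

\section*{Introduction}

In \cite{NT1} Neshveyev and Tuset proved that for a compact connected group $G$ the group $H^2_G(\hat G;\T)$ of classes of invariant unitary $2$-cocycles on $\hat G$ is canonically isomorphic to $H^2(\widehat{Z(G)};\T)$. In categorical terms, all unitary tensor structures on the identity functor of $\Rep G$ come from the grading of this category by central characters. The purpose of this note is to prove their theorem, for all compact connected groups, using only classical facts about compact groups and commutative Banach algebras.

We know of three earlier approaches. The one in \cite{NT1} is based on the correspondence between dual cocycles and ergodic actions due to Landstad \cite{La} and Wassermann \cite{Wa}. A cocycle $\F$ is first reduced to a nondegenerate cocycle on a closed subgroup. One then needs to know that the slices of $\F_{21}\F^*$ recover this subgroup, which is deduced in \cite{NT1} from the Doplicher--Roberts theorem and a version of Radford's theorem. The second approach \cite{NT2}, which builds on \cite{NT3}, uses highest weight vectors and the Kazhdan--Lusztig comonoid. The third, due to Etingof and Gelaki \cite{EG2}, extends work of Davydov and of Guillot and Kassel \cite{GK} from finite to affine algebraic groups. It again starts with a reduction to a minimal cocycle on a subgroup, the support \cite[Theorem~4.1]{EG2}. The last two methods also cover non-unitary cocycles, on $q$-deformations and on nonreductive groups respectively, which we do not consider.

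From \cite{GK,NT1,EG2} we take the general plan: study the commutator of a cocycle, then symmetric cocycles, then the automorphisms these define. The simplification has two sources. First, for connected groups the support is not needed. In an irreducible representation the slices of the commutator commute, and their joint eigenspaces are invariant by connectedness, so the slices are scalars. Second, a symmetric cocycle turns the Fourier algebra into a commutative Banach algebra, and any character of this algebra is already a unitary cochain trivializing the cocycle. Thus we use no ergodic actions, amenability, abstract reconstruction theorems or highest weight theory.

Section~\ref{s1} contains the definitions and three preparatory results that do not involve connectedness. The theorem is proved in Section~\ref{s2}. In Section~\ref{s3} we deduce the description of monoidal equivalences given in \cite[Theorems~2.5 and~2.6]{NT1}.

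\section{Dual cocycles and the Fourier algebra} \label{s1}

Let $G$ be a compact group. Representations are assumed to be unitary and finite dimensional. The group von Neumann algebra $W^*(G)$ is the $\ell^\infty$-sum of the matrix algebras $B(H_\pi)$ over the classes of irreducible representations $\pi$. We regard $G$ as a subgroup of its unitary group, so that the comultiplication and the counit are given by $\Dhat(g)=g\otimes g$ and $\hat\eps(g)=1$. The predual of $W^*(G)$ is the Fourier algebra $A(G)$. We use the classical Tannaka duality in the following form \cite[Th\'eor\`eme~3.34]{Ey}:
\begin{equation} \label{etannaka}
G=\{x\in W^*(G)\mid x\ne0,\ \Dhat(x)=x\otimes x\}.
\end{equation}

By a cocycle on $\hat G$ we always mean a unitary $\F\in W^*(G)\bar\otimes W^*(G)$ such that
\begin{equation} \label{ecocycle}
(\F\otimes1)(\Dhat\otimes\iota)(\F)=(1\otimes\F)(\iota\otimes\Dhat)(\F).
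\end{equation}
It is symmetric if $\F_{21}=\F$. Every unitary $u\in W^*(G)$ has a coboundary
$$
\partial u=(u\otimes u)\Dhat(u)^*,
$$
which is a symmetric cocycle. An element of $W^*(G)\bar\otimes W^*(G)$ is called invariant if it commutes with the image of $\Dhat$. The invariant cocycles form a group, and $H^2_G(\hat G;\T)$ is its quotient by the coboundaries of central unitaries. For abelian $G$ we have $W^*(G)=\ell^\infty(\hat G)$, and this quotient is the ordinary cohomology group $H^2(\hat G;\T)$.

\smallskip

The following result goes back to \cite{La,Wa}, where it is obtained from ergodic actions. The idea of trivializing a symmetric fiber functor by a character of a commutative algebra is familiar from Tannakian theory \cite{DM,Mu}. The twisted product on $A(G)$ appears e.g.\ in \cite[Section~4]{NT4}, and the passage to $u^*u$ in \cite[Lemma~1.1]{NT3}. The advantage of working in $A(G)$ is that characters exist for every $G$ and are bounded, which forces them to be unitary.

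\begin{proposition} \label{psym}
For any compact group $G$, every symmetric cocycle $\F$ on $\hat G$ equals $\partial u$ for a unitary $u\in W^*(G)$.
\end{proposition}

\begin{proof}
Define a product on the Banach space $A(G)$ by
$$
(a*b)(x)=(a\otimes b)(\F\Dhat(x)),\qquad x\in W^*(G).
$$
It is associative by \eqref{ecocycle}, it is commutative since $\F$ and $\Dhat(x)$ are flip-invariant, and $\|a*b\|\le\|a\|\,\|b\|$. Applying $\iota\otimes\hat\eps\otimes\iota$ to \eqref{ecocycle} and cancelling $\F$, we find that $(\iota\otimes\hat\eps)(\F)=(\hat\eps\otimes\iota)(\F)=c1$ for some $c\in\T$. So $\bar c\hat\eps$ is a unit.

By Gelfand's theorem this unital commutative Banach algebra has a character, which is a nonzero element $u\in A(G)^*=W^*(G)$. Its multiplicativity says that
$$
u\otimes u=\F\Dhat(u).
$$
As $\F$ is unitary, we get $u^*u\otimes u^*u=\Dhat(u^*u)$. By \eqref{etannaka} the positive element $u^*u$ is unitary, so $u^*u=1$. Since the blocks of $W^*(G)$ are finite dimensional, $u$ is unitary, and $\F=\partial u$.
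\end{proof}

The next lemma is standard, see e.g.\ \cite{Kl}.

\begin{lemma} \label{lalt}
Let $b$ be a $\T$-valued bicharacter on a discrete abelian group $\Gamma$ such that $b(x,x)=1$ for all $x$. Then there is a bicharacter, hence a cocycle, $\E$ on $\Gamma$ such that $\E(x,y)\overline{\E(y,x)}=b(x,y)$.
\end{lemma}

\begin{proof}
If $\Gamma$ is finitely generated, write it as a direct sum of cyclic groups and put $\E(x,y)=\prod_{i<j}b(x_i,y_j)$, where $x_i$ and $y_j$ are the components of $x$ and $y$. This works because $b(x_i,y_i)=1$ and $\overline{b(y_i,x_j)}=b(x_j,y_i)$. In general, the functions $\Gamma\times\Gamma\to\T$ that solve the problem on a given finitely generated subgroup form a nonempty compact subset of $\T^{\Gamma\times\Gamma}$. These subsets have the finite intersection property, and we take $\E$ in their intersection.
\end{proof}

For a cocycle $\F$ put $\Dhat_\F=\F\Dhat(\cdot)\F^*$. We will consider cocycles for which $\Dhat_\F$ is cocommutative. These include the invariant ones, for which $\Dhat_\F=\Dhat$. The following is the usual hexagon identity for a twisted $R$-matrix. Its use together with cocommutativity is also well known, see \cite{Da} and the proof of \cite[Proposition~2.3]{NT1}.

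\begin{lemma} \label{lhex}
If $\Dhat_\F$ is cocommutative, then the commutator $\RR=\F_{21}^*\F$ is invariant and
\begin{equation} \label{ehex}
(\Dhat\otimes\iota)(\RR)=\RR_{13}\RR_{23}=\RR_{23}\RR_{13}.
\end{equation}
\end{lemma}

\begin{proof}
Invariance of $\RR$ restates the identity $\F_{21}\Dhat(\cdot)\F_{21}^*=\F\Dhat(\cdot)\F^*$. Write $\F_{12,3}=(\Dhat\otimes\iota)(\F)$ and $\F_{1,23}=(\iota\otimes\Dhat)(\F)$, and similarly for other orders of the legs. Note that $\F_{ij,k}=\F_{ji,k}$ and $\F_{i,jk}=\F_{i,kj}$. By \eqref{ecocycle} we can put $\Phi_{ijk}=\F_{ij}\F_{ij,k}=\F_{jk}\F_{i,jk}$. Using invariance of $\RR$ in the last two lines, we compute
\begin{align*}
\Phi_{312}^*\Phi_{123}&=\F_{3,12}^*\F_{12,3}=(\Dhat\otimes\iota)(\RR),\\
\Phi_{312}^*\Phi_{132}&=\F_{13,2}^*\RR_{13}\F_{13,2}=\RR_{13},\\
\Phi_{132}^*\Phi_{123}&=\F_{1,23}^*\RR_{23}\F_{1,23}=\RR_{23}.
\end{align*}
This gives the first equality in \eqref{ehex}. The second follows by flipping the first two legs.
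\end{proof}

\section{Compact connected groups} \label{s2}

From now on $G$ is a compact connected group and $Z=Z(G)$ is its center. An irreducible representation $\pi$ has a central character $\chi_\pi\in\hat Z$, and by Frobenius reciprocity every character of $Z$ arises in this way. The algebra $W^*(Z)=\ell^\infty(\hat Z)$ lies in the center of $W^*(G)$, a function $f$ acting on $H_\pi$ as the scalar $f(\chi_\pi)$. Hence every cocycle on $\hat Z$ is a cocycle on $\hat G$ which is central in $W^*(G)\bar\otimes W^*(G)$.

The following proposition is the connected case of \cite[Proposition~2.3]{NT1}, and this is where we bypass the theory of supports. Connectedness is used as in the familiar fact that a finite conjugacy class in a connected group is central; compare with its use for Drinfeld centers in \cite[Section~9]{ES}.

\begin{proposition} \label{pcenter}
Let $\F$ be a cocycle on $\hat G$ such that $\Dhat_\F$ is cocommutative. Then $\F=\E\,\partial u$ for a cocycle $\E$ on $\hat Z$ and a unitary $u\in W^*(G)$.
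\end{proposition}

\begin{proof}
Put $\RR=\F_{21}^*\F$. Fix an irreducible representation $\pi$ and consider the linear space
$$
S=\{(a\otimes\pi)(\RR)\mid a\in A(G)\}\subset B(H_\pi).
$$
By \eqref{ehex} its elements commute, so they have a finite nonempty set of joint eigenvalues in $S^*$. Since $\RR$ is invariant, $S$ is stable under conjugation by $\pi(G)$. Thus $G$ acts continuously on this finite set, and by connectedness it acts trivially. Each joint eigenspace is therefore $G$-invariant, hence equal to $H_\pi$. In other words, $S$ consists of scalars, and
$$
(\iota\otimes\pi)(\RR)=z_\pi\otimes1
$$
for a unitary $z_\pi\in W^*(G)$. By \eqref{ehex} and \eqref{etannaka} we have $z_\pi\in G$, and by invariance of $\RR$ we have $z_\pi\in Z$.

For irreducible $\rho$ and $\pi$ it follows that $(\rho\otimes\pi)(\RR)$ is the scalar $\chi_\rho(z_\pi)$. As $\RR_{21}=\RR^*$, this scalar also equals $\overline{\chi_\pi(z_\rho)}$. The two expressions show that it depends only on $\chi_\rho$ and $\chi_\pi$, and is multiplicative in each of them. So $\RR$ is a bicharacter $b$ on $\hat Z$.

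Let $\Sigma$ be the flip on $H_\pi\otimes H_\pi$ and $F=(\pi\otimes\pi)(\F)$. Then $\Sigma F^*\Sigma F=b(\chi_\pi,\chi_\pi)1$, that is, $F^*\Sigma F=b(\chi_\pi,\chi_\pi)\Sigma$. Since $\Tr\Sigma=\dim H_\pi\ne0$, taking traces gives $b(\chi_\pi,\chi_\pi)=1$.

By Lemma~\ref{lalt} there is a cocycle $\E$ on $\hat Z$ with $\E_{21}^*\E=\RR$. As $W^*(Z)$ is central, $\E^*\F$ is a cocycle with commutator $\E_{21}\E^*\RR=1$. By Proposition~\ref{psym} it equals $\partial u$ for a unitary $u$.
\end{proof}

To make $u$ central we need the known fact that class-preserving automorphisms of $G$ are inner, see \cite[Corollary~2]{McM} and \cite[Lemma~29]{Wa}. We include the standard argument. It uses the following properties of a compact connected Lie group with maximal torus $T$ and complexified Lie algebra $\g$, see \cite{Bo}: the root spaces $\g_\beta$ are one-dimensional, the simple roots are linearly independent, and $\g$ is generated by the Lie algebra of $T$ and the spaces $\g_\beta$ and $\g_{-\beta}=\overline{\g_\beta}$ with $\beta$ simple.

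\begin{lemma} \label{linner}
If $u\in W^*(G)$ is a unitary such that $u^*Gu\subset G$, then $uh$ is central in $W^*(G)$ for some $h\in G$.
\end{lemma}

\begin{proof}
Assume first that $G$ is a Lie group, and put $\alpha(g)=u^*gu$. Choose an element $t$ generating a dense subgroup of a maximal torus $T$. The elements $t$ and $\alpha(t)$ have the same trace in every representation, so they are conjugate in $G$ by the Peter--Weyl theorem. Multiplying $u$ on the right by an element of $G$, we may therefore assume that $\alpha$ is the identity on $T$.

Then $d\alpha$ commutes with $\Ad T$, so it acts on each $\g_\beta$ by a scalar $c_\beta$. We have $|c_\beta|=1$, since in a faithful representation $d\alpha$ is conjugation by a unitary. By linear independence of the simple roots there is $s\in T$ with $\beta(s)=c_\beta$ for all simple $\beta$. The maps $d\alpha$ and $\Ad s$ commute with complex conjugation, so they agree on the generators of $\g$ listed above. Hence $\alpha(g)=sgs^{-1}$ for all $g\in G$, and $us$ is central.

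For general $G$ and any representation $\pi$, apply this to the Lie group $\pi(G)$ and the image of $u$ in $W^*(\pi(G))$. We see that the compact set $C_\pi=\{h\in G\mid \pi(uh)\in\pi(G)'\}$ is nonempty. Since $C_{\pi\oplus\rho}=C_\pi\cap C_\rho$, some $h$ lies in all these sets.
\end{proof}

We can now prove the main result, \cite[Theorem~2.4]{NT1}.

\begin{theorem} \label{tmain}
For any compact connected group $G$, the inclusion $W^*(Z(G))\subset W^*(G)$ induces an isomorphism
$$
H^2(\widehat{Z(G)};\T)\cong H^2_G(\hat G;\T).
$$
\end{theorem}

\begin{proof}
The inclusion induces a homomorphism because $W^*(Z)$ is central. If a cocycle on $\hat Z$ is a coboundary on $\hat G$, then it is symmetric, so it is a coboundary on $\hat Z$ by Proposition~\ref{psym}. This proves injectivity.

Let $\F$ be an invariant cocycle on $\hat G$, and write $\F=\E\,\partial u$ as in Proposition~\ref{pcenter}. Then $\partial u$ is invariant. Since $u\otimes u=(\partial u)\Dhat(u)$, for $g\in G$ we get
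$$
u^*gu\otimes u^*gu=\Dhat(u)^*(\partial u)^*(g\otimes g)(\partial u)\Dhat(u)=\Dhat(u^*gu).
$$
Thus $u^*Gu\subset G$ by \eqref{etannaka}. By Lemma~\ref{linner} there is $h\in G$ such that $uh$ is central. As $\partial(uh)=\partial u$, the cocycles $\F$ and $\E$ have the same class in $H^2_G(\hat G;\T)$.
\end{proof}

\section{Monoidal equivalences} \label{s3}

Let $\Rep G$ be the C$^*$-tensor category of representations of $G$, and let $\Aut^\otimes(\Rep G)$ be the group of its unitary monoidal autoequivalences modulo unitary monoidal natural isomorphisms. For a cocycle $\E$ on $\hat Z$ let $\beta_\E$ be the identity functor with tensor structure $\E^*$. An isomorphism $\alpha\colon G\to G'$ gives an equivalence $\tilde\alpha\colon\Rep G\to\Rep G'$, $\pi\mapsto\pi\circ\alpha^{-1}$.

In \cite{NT1} the group $\Aut^\otimes(\Rep G)$ is computed by combining Theorem~\ref{tmain} with McMullen's description of the automorphisms of the fusion ring \cite[Theorem~2]{McM}. We use instead the standard translation of equivalences into cocycles, as in the proof of \cite[Theorem~2.6]{NT1}.

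\begin{theorem}
Let $G$ be a compact connected group.

\smallskip\noindent
{\rm(i)} If $G'$ is a compact group, then any unitary monoidal equivalence $E\colon\Rep G\to\Rep G'$ is unitarily monoidally isomorphic to $\tilde\alpha\circ\beta_\E$ for an isomorphism $\alpha\colon G\to G'$ and a cocycle $\E$ on $\hat Z$. In particular, $G'\cong G$.

\smallskip\noindent
{\rm(ii)} The maps $\E\mapsto\beta_\E$ and $\alpha\mapsto\tilde\alpha$ induce an isomorphism
$$
H^2(\widehat{Z(G)};\T)\rtimes\Out(G)\cong\Aut^\otimes(\Rep G).
$$
\end{theorem}

\begin{proof}
(i) The dimension of an irreducible representation equals $\|r\|\,\|\bar r\|$ for any solution $(r,\bar r)$ of its conjugate equations \cite{LR}, so it is preserved by $E$. We can therefore choose unitaries $\eta_\pi\colon H_\pi\to H_{E(\pi)}$ that are natural in $\pi$. As $E$ is an equivalence, the formula $\pi(\theta(x))=\eta_\pi^*E(\pi)(x)\eta_\pi$ defines a $*$-isomorphism $\theta\colon W^*(G')\to W^*(G)$.

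Let $E_2\colon E(\pi)\otimes E(\rho)\to E(\pi\otimes\rho)$ be the tensor structure of $E$. By naturality there is a unitary $\F\in W^*(G)\bar\otimes W^*(G)$ such that
$$
(\pi\otimes\rho)(\F^*)=\eta_{\pi\otimes\rho}^*E_2(\eta_\pi\otimes\eta_\rho).
$$
Associativity of $E_2$ is the identity \eqref{ecocycle}. Its $G'$-equivariance means that $(\theta\otimes\theta)\Dhat'=\Dhat_\F\theta$, where $\Dhat'$ is the comultiplication of $W^*(G')$. So $\Dhat_\F$ is cocommutative, and $\F=(u\otimes u)\E\Dhat(u)^*$ by Proposition~\ref{pcenter}.

Replacing $\eta_\pi$ by $\eta_\pi\pi(u)$, we may assume that $\F=\E$. Then $\Dhat_\F=\Dhat$, so by \eqref{etannaka} the map $\theta$ restricts to an isomorphism $G'\to G$. If $\alpha$ is its inverse, then $\eta$ is a monoidal isomorphism $\tilde\alpha\circ\beta_\E\to E$.

\smallskip

(ii) Coboundaries on $\hat Z$ and inner automorphisms give functors monoidally isomorphic to the identity, and $\tilde\alpha\circ\beta_\E=\beta_{(\alpha\otimes\alpha)(\E)}\circ\tilde\alpha$. So we get a homomorphism, which is surjective by (i). A unitary monoidal isomorphism from $\tilde\alpha\circ\beta_\E$ to the identity functor is a unitary $u\in W^*(G)$ such that $u^*gu=\alpha^{-1}(g)$ for all $g\in G$ and $\Dhat(u)\E^*=u\otimes u$. If such a unitary exists, then $\alpha$ is inner by Lemma~\ref{linner}, while $\E$ is symmetric and hence a coboundary on $\hat Z$ by Proposition~\ref{psym}. This proves injectivity.
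\end{proof}

\end{document}
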